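\documentclass[12pt,a4paper]{amsart}
\usepackage{a4wide,amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\Ical}{\mathcal I}
\newcommand{\Lcal}{\mathcal L}
\newcommand{\Hcal}{\mathcal H}
\newcommand{\Kl}{\mathsf{Kl}}
\newcommand{\Wi}{\mathsf{W}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\SL}{SL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
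\newtheorem{question}[theorem]{Question}

\title[Szeg\H{o} kernels, opers and finiteness]{Szeg\H{o} kernels, opers and the finiteness conjecture of Ben-Zvi and Biswas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C$ be a smooth complex projective curve of genus at least two. The determinant of the Szeg\H{o} kernel defines two maps on the moduli space of rank $n$ bundles with fixed determinant and without cohomology: the Klein map, to a space of kernels on $C^2$, and the Wirtinger map, to the space of $\SL_n$-opers. Ben-Zvi and Biswas conjectured that they are finite. We show that this fails for every curve when $n\ge 6$, but that it holds generically: the Klein map is generically finite for all $C$ and $n$, and the Wirtinger map is generically finite and dominant for all $n$ if $C$ is not hyperelliptic. In rank two, the Klein map of a general curve is finite.

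Dominance is obtained by comparing the Wirtinger map at infinity with the Hitchin map. On the way we prove that a general spectral curve over a nonhyperelliptic curve is defined by the characteristic polynomial of a matrix of holomorphic $1$-forms.
\end{abstract}

\maketitle

\section{Introduction}
This paper settles a conjecture of Ben-Zvi and Biswas \cite{BZB2} which proposes canonical coordinates on the moduli space of vector bundles over a curve. The conjecture is false as it stands, and it becomes true when `finite' is replaced by `generically finite'.

Here is the setting. Fix a smooth connected complex projective curve $C$ of genus $g\ge 2$, a square root $\kappa$ of its canonical bundle $K$, and an integer $n\ge 2$. Let $M_n$ be the moduli space of semistable bundles of rank $n$ and determinant $\kappa^n$. The bundles without cohomology make up the complement $M_n^\circ$ of the theta divisor, an irreducible affine variety of dimension $(n^2-1)(g-1)$. Such a bundle $E$ has a \emph{Szeg\H{o} kernel} $s_E$, a matrix valued kernel on $C^2$ with a simple pole along the diagonal, which recovers a meromorphic section of $E$ from its polar part. Its determinant $k_E$ is a section of a line bundle that does not depend on $E$, and $E\mapsto k_E$ is the \emph{Klein map} $\Kl$. The $n$-jet of $k_E$ along the diagonal determines an $\SL_n$-oper, which for $n=2$ is a projective structure. This gives the \emph{Wirtinger map}
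\[
\Wi\colon M_n^\circ\to \{\SL_n\text{-opers on }C\},
\]
whose target is an affine space of the same dimension as its source. Ben-Zvi and Biswas proved that on the locus of direct sums of line bundles, $\Kl$ is finite for every curve and $\Wi$ is finite for a general curve. They conjectured that the maps are finite on all of $M_n^\circ$.

Theorem \ref{thm:wirtinger} says that $\Wi$ is dominant, or equivalently generically finite, if and only if $C$ is nonhyperelliptic or $g=n=2$. So on a nonhyperelliptic curve a general oper comes from a Szeg\H{o} kernel, and the coefficients of that oper are local coordinates at a general point of $M_n$. Theorem \ref{thm:klein} says that $\Kl$ is generically finite without exception. In the other direction, Theorem \ref{thm:contract} exhibits for every $C$ and every $n\ge 6$ a rational curve in $M_n^\circ$ that both maps contract. Theorem \ref{thm:ranktwo} shows that in rank two the Klein map of a general curve is finite. We do not determine the exact rank at which finiteness breaks down; see Question \ref{quest}.

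The Klein map is a linear projection of the theta map, which assigns to $E$ its theta divisor in the Jacobian \cite{BNR}. Apart from \cite{BZB2}, the closest earlier results concern that map. In genus two nothing is lost by the projection, and Beauville \cite{Be} proved that the theta map is then generically finite and has fibres of positive dimension for $n\ge 4$. This already contradicts the conjecture in that genus. Brivio and Verra \cite{BV} showed that the theta map is generically injective for a general curve with $g\gg n$, and Hitching and Hoff \cite{HH} obtained this for Petri general curves with $g\ge(2n+2)(2n+1)$. Such results do not pass to a projection. Conversely, Theorem \ref{thm:klein} implies that the theta map is always generically finite.

Our approach is to let the kernel degenerate. When $E$ approaches a bundle with several sections, $s_E$ acquires a pole, whose coefficient restricts to a Higgs field on the diagonal. In Section \ref{sect:kernels} we show that the Hitchin invariants of this Higgs field are the leading terms of $\Wi$. If the limit has $n$ sections, they are also the invariants of an $n\times n$ matrix of $1$-forms. Section \ref{sect:charpoly} proves that such matrices realize a general spectral curve, and Section \ref{sect:wirtinger} reconciles this with the condition on the determinant. In Section \ref{sect:klein} the same result on matrices, applied to a different projective curve, takes care of the hyperelliptic case. The last section is about finiteness proper and uses only Subsection \ref{subsect:review}.

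\section{Szeg\H{o} kernels and their degenerations}\label{sect:kernels}
We keep $C$, $K$, $\kappa$ and $n$ as in the introduction and write $\Delta\subset C^2$ for the diagonal. The Serre dual $E^*\otimes K$ of a bundle $E$ is denoted by $E^\vee$ and its bundle of traceless endomorphisms by $\End_0E$. We call $E$ \emph{acyclic} if $H^0(E)=H^1(E)=0$. An acyclic bundle is semistable.

\subsection{Review of the Klein and Wirtinger maps}\label{subsect:review}
The material in this subsection is known; see \cite{Fay}, \cite{BZB1} and \cite{BZB2}.

If $E$ is acyclic, then $E\boxtimes E^\vee(\Delta)$ has a unique section $s_E$ whose residue along $\Delta$ is the identity. For $y\in C$ and $w\in E(y)|_y$, the section of $E(y)$ with polar part $w$ is $s_E(\cdot,y)w$. Conversely, a bundle with $\chi(E)=0$ that admits such a kernel is acyclic: for $b\in H^0(E^\vee)$, the residue theorem applied to $\langle b,s_E(\cdot,y)w\rangle$ gives $\langle b(y),w\rangle=0$.

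An acyclic bundle has a theta divisor $\Theta_E\subset\Pic^0(C)$, defined by the determinant of cohomology and supported on the $\xi$ with $H^0(E\otimes\xi)\neq0$. Let $D_E$ be its pull-back under $(x,y)\in C^2\mapsto\Ocal(y-x)$. Then $D_E$ is the zero divisor of
\[
k_E:=\det s_E\in H^0\big(C^2,\det E\boxtimes\det E^\vee(n\Delta)\big)
\]
\cite[\S4]{BZB1}. For $E\in M_n^\circ$ the line bundle here is $\Lcal^n$, where $\Lcal:=\kappa\boxtimes\kappa(\Delta)$. The Klein map is the morphism $\Kl\colon M_n^\circ\to H^0(C^2,\Lcal^n)$, $E\mapsto k_E$. Since $k_E$ equals $1$ on $\Delta$, it is determined by $D_E$.

Fix a projective structure on $C$. It gives a trivialization $\mu$ of $\Lcal$ near $\Delta$, equal to $(dx\,dy)^{1/2}/(x-y)$ in projective coordinates. Let $\Ical$ be the ideal sheaf of $\Delta$. The class of $\log(k_E/\mu^n)$ in $\Ical/\Ical^2=K$ is a $1$-form $\alpha_E$, and we put
\begin{equation}\label{eqn:w}
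\Wi(E):=\log(k_E/\mu^n)-\int_y^x\alpha_E\ \in\ \Hcal_n:=H^0(\Ical^2/\Ical^{n+1}).
\end{equation}
The map $w\mapsto\mu^ne^w$ identifies $\Hcal_n$ with the variety of sections of $\Lcal^n$ on $(n+1)\Delta$ that agree with $\mu^n$ on $2\Delta$. This is the space of $\SL_n$-opers, in the `shifted' form of \cite[\S2]{BZB2}. Subtracting the integral is the canonical way, described there, to remove the subprincipal symbol. So \eqref{eqn:w} is the Wirtinger map. Since $H^1(K^j)=0$ for $j\ge2$, the $\Ical$-adic filtration of $\Hcal_n$ has associated graded space
\[
\textstyle B_n:=\bigoplus_{j=2}^nH^0(K^j),
\]
which has dimension $(n^2-1)(g-1)$.

\begin{remark}\label{rem:ranktwo}
For $n=2$ the wedge product identifies $E$ with $E^\vee$. By its uniqueness, $s_E$ is then invariant up to sign under the exchange of factors. So $k_E$ is a symmetric bidifferential with biresidue one and $\alpha_E=0$. A difference $k_E-k_{E'}$ lies in $\Sym^2H^0(K)$ and maps to $\Wi(E)-\Wi(E')$ in $H^0(K^2)$. Hence $\Kl$ and $\Wi$ may be identified if $g=2$, or if $C$ is nonhyperelliptic of genus $3$.
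\end{remark}

\subsection{The kernel near the theta divisor}
Let $E$ be a bundle of rank $n$ and determinant $\kappa^n$. Cup product with $v\in H^1(\End_0E)$ is a map $m_v\colon H^0(E)\to H^1(E)=H^0(E^\vee)^*$. The transpose of $v\mapsto m_v$ is the multiplication map
\begin{equation}\label{eqn:petri}
H^0(E)\otimes H^0(E^\vee)\to H^0(\End E\otimes K)/H^0(K).
\end{equation}
We call the pair $(E,v)$ \emph{transversal} if $m_v$ is bijective. Then $m_v^{-1}$ is an element of $H^0(E)\otimes H^0(E^\vee)=H^0(C^2,E\boxtimes E^\vee)$, and we denote its restriction to $\Delta$ by $\varphi_{E,v}\in H^0(\End E\otimes K)$.

As $C$ is a curve, $v$ is the Kodaira--Spencer class of a deformation $\Ecal$ of $E$ over $\CC[[t]]$ with constant determinant. For $h^0(E)=1$, the following lemma is the description of the kernel along the theta divisor given in \cite{BZB1}.

\begin{lemma}\label{lemma:pole}
If $(E,v)$ is transversal, then the generic fibre of $\Ecal$ is acyclic. If $s$ is its Szeg\H{o} kernel, then $ts$ is regular at $t=0$ and its value there is $m_v^{-1}$, up to a universal sign.
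\end{lemma}

\begin{proof}
The obstruction to lifting a section $\sigma_0$ of $E$ to $\Ecal/t^2\Ecal$ is $m_v(\sigma_0)$. So every section of $\Ecal$ is divisible by $t$ and hence is zero. This proves the first assertion.

Let $d$ be the least positive integer for which $t^ds$ is regular at $t=0$ and let $\Phi$ be its value there. It has no residue along $\Delta$, so $\Phi\in H^0(E)\otimes H^0(E^\vee)$. Given $y\in C$ and $w\in\Ecal(y)|_y$ with reduction $w_0$, the section $t^ds(\cdot,y)w$ of $\Ecal(y)$ lifts $\sigma_0:=\Phi(\cdot,y)w_0$ and has polar part $t^dw$. If $d\ge2$, it is regular modulo $t^2$, so that $\sigma_0=0$. Then $\Phi=0$, contrary to the choice of $d$. Hence $d=1$, and $m_v(\sigma_0)$ is up to sign the class of the polar part $w_0$ in $H^1(E)$. By Serre duality this class is the linear form $b\mapsto\langle b(y),w_0\rangle$ on $H^0(E^\vee)$. So $(m_v\otimes1)\Phi$ is up to sign the identity tensor.
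\end{proof}

\begin{proposition}\label{prop:criterion}
Suppose that the points $(\tr\varphi_{E,v}^2,\dots,\tr\varphi_{E,v}^n)$, with $(E,v)$ transversal, are Zariski dense in $B_n$. Then $\Wi$ is dominant.
\end{proposition}

\begin{proof}
Choose a linear splitting $\Hcal_n\cong B_n$ of the filtration. For $\Ecal$ as in Lemma \ref{lemma:pole}, let $w_2,\dots,w_n$ be the components of the value of $\Wi$ on the generic fibre. In a projective coordinate and a local frame of $\Ecal$ with wedge product $dx^{n/2}$, we have
\[
\det s/\mu^n=\det\big(1+t^{-1}(x-y)(\pm m_v^{-1}+O(t))\big).
\]
In the logarithm of this expression, the coefficient of $(x-y)^j$ is
\[
t^{-j}\big(c_j\tr\varphi_{E,v}^j+O(t)\big),\qquad c_j=\pm1/j.
\]
In particular, the integral in \eqref{eqn:w} is $O(t^{-1})$. Up to a term $O(t^{-1})$, the displayed coefficient therefore differs from $w_j$ by an expression that is linear in $w_2,\dots,w_{j-1}$. It follows by induction that $w_j=t^{-j}(c_j\tr\varphi_{E,v}^j+O(t))$.

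Give $H^0(K^j)$ weight $j$. If a nonzero polynomial vanishes on the image of $\Wi$, then its part of highest weight vanishes at all the points $(c_j\tr\varphi_{E,v}^j)_j$. This contradicts the hypothesis.
\end{proof}

\section{Characteristic polynomials along a curve}\label{sect:charpoly}
In this section $U$ is a vector space of dimension $r\ge3$, regarded as the space of linear forms on $\PP^{r-1}$. Let $\Gamma\subset\PP^{r-1}$ be a reduced, possibly reducible, projective curve that lies in no hyperplane, and let $\hat\Gamma\subset U^*$ be its cone. To $\Psi\in\Mat_n(U)$ we assign the function
\[
\chi_\Gamma(\Psi)\colon(\lambda,p)\in\CC\times\hat\Gamma\mapsto\det(\lambda-\Psi(p)).
\]
For a finite set $Z\subset\PP^{r-1}$ we choose representatives of its points in $U^*$, so that forms restrict to elements of $\CC^Z$.

\begin{proposition}\label{prop:rank}
Suppose that for general $\omega,\alpha,\beta\in U$, the set $Z=\Gamma\cap\{\omega=0\}$ has the following properties:
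\begin{enumerate}
\item[(i)] the image of $\alpha U+\beta U$ in $\CC^Z$ has dimension $2r-3$;
\item[(ii)] if $n\ge3$, then $Z$ has at least $2r-2$ points.
\end{enumerate}
Then at some point the differential of $\chi_\Gamma$ has rank at least $(r-1)n^2+1$.
\end{proposition}

\begin{proof}
We index rows and columns by $0,\dots,n-1$ and perturb a diagonal matrix. Choose general elements $\omega_i$ and $N_{ij}$ ($i\neq j$) of $U$. Let $Z_{ij}:=\Gamma\cap\{\omega_i=\omega_j\}$ and let $S_{ij}\subset\CC^{Z_{ij}}$ be the image of $N_{ij}U+N_{ji}U$. For $l\neq i,j$ the form $\omega_i-\omega_l$ has no zero on $Z_{ij}$. We claim:
\begin{enumerate}
\item[(a)] if $\eta,\eta'\in U$ and $N_{ji}\eta+N_{ij}\eta'$ vanishes on $Z_{ij}$, then $(\eta,\eta')$ is a multiple of $(N_{ij},-N_{ji})$ modulo $\omega_i-\omega_j$;
\item[(b)] if $0,i,j$ are distinct, then $(N_{ij}N_{j0}N_{0i}-N_{ji}N_{i0}N_{0j})/(\omega_i-\omega_0)\notin S_{ij}$.
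\end{enumerate}
Here (a) restates (i). It is enough to verify (b) for one choice of the forms that carry the index $0$. Take $N_{i0}=0$ and let the numerator be without zeros on $Z_{ij}$. The rational functions $\gamma\in U\mapsto1/\gamma(p)$, $p\in Z_{ij}$, have distinct polar hyperplanes and so are linearly independent. As $\omega_0$ varies, the vectors in (b) therefore span $\CC^{Z_{ij}}$, which by (ii) is larger than $S_{ij}$.

Put $d_{ij}=2$ if $0\in\{i,j\}$ and $d_{ij}=3$ otherwise. Let $\Psi_\eps$ have diagonal entries $\omega_i$ and off-diagonal entries $\eps^{d_{ij}}N_{ij}$. Choose hyperplanes $U_{ij}=U_{ji}$ of $U$ that contain $N_{ij}$ and $N_{ji}$, but not $\omega_i-\omega_j$. Let $T$ be the space of $\eta\in\Mat_n(U)$ such that $\eta_{ij}\in U_{ij}$ for $i\neq j$, and such that for $j\neq0$ the entry $\eta_{0j}$ lies in a fixed hyperplane of $U_{0j}$ not containing $N_{0j}$. Then
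\[
\dim T=nr+n(n-1)(r-1)-(n-1)=(r-1)n^2+1.
\]
To $\eta\in T$ we attach the tangent vector at $\Psi_\eps$ with entries $\eps^4\eta_{ii}$ and $\eps^{d_{ij}}\eta_{ij}$. We show that $d\chi_\Gamma$ is injective on these vectors for small $\eps\neq0$. If it is not, then along a sequence $\eps\to0$ there are elements of its kernel which converge to a nonzero element of $T$.

Expand the determinant as a sum over permutations. The order in $\eps$ is $4$ for a transposition $(0j)$, it is $6$ for any other transposition and $7$ for a $3$-cycle that moves $0$. For all other nontrivial permutations it is at least $9$. Differentiating an off-diagonal factor preserves the order, and differentiating a diagonal factor raises it by $4$. Write $q_{ij}:=N_{ji}\eta_{ij}+N_{ij}\eta_{ji}$ and let $c_{ij}$ be the derivative of $N_{ij}N_{j0}N_{0i}+N_{ji}N_{i0}N_{0j}$ in the direction $\eta$.

Evaluate at $p\in Z_{ij}$ and $\lambda=\omega_i(p)$, where the diagonal factors with index $i$ and $j$ vanish. After division by the other diagonal factors and a power of $\eps$, we find that an element of the kernel satisfies
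\[
q_{0j}+O(\eps)=0\ \text{ on }Z_{0j},\qquad
q_{ij}+\eps\,\frac{c_{ij}}{\omega_i-\omega_0}+O(\eps^2)=0\ \text{ on }Z_{ij}\quad(i,j\neq0).
\]
So the limit $\eta$ has $q_{ij}=0$ on $Z_{ij}$ for all $i\neq j$. Since $q_{ij}$ always lies in $S_{ij}$, we can also reduce the second equation modulo $S_{ij}$ and divide by $\eps$. In the limit this gives $c_{ij}/(\omega_i-\omega_0)\in S_{ij}$.

By (a) and the choice of $U_{ij}$ we have $(\eta_{ij},\eta_{ji})=t_{ij}(N_{ij},-N_{ji})$ for scalars $t_{ij}$, and $t_{0j}=0$ by the definition of $T$. Then $c_{ij}$ is $t_{ij}$ times the numerator in (b), so that every $t_{ij}$ is zero. Finally, evaluate at $\lambda=\omega_i(p)$ with $p\in\hat\Gamma$ arbitrary. The terms of order $4$ express $\eta_{ii}\prod_{l\neq i}(\omega_i-\omega_l)$ as a combination of the $q_{0j}$, which are zero. Hence $\eta_{ii}=0$, and we reach the contradiction $\eta=0$.
\end{proof}

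\begin{corollary}\label{cor:spectral}
Let $C$ be nonhyperelliptic. Then a general subspace $V\subset H^0(K)$ of dimension three satisfies $V\cdot H^0(K)=H^0(K^2)$, and for every $n$ the map
\[
\chi\colon\Mat_n(H^0(K))\to H^0(K)\oplus B_n,\quad\Psi\mapsto(\tr\Psi,\tr\Psi^2,\dots,\tr\Psi^n)
\]
is dominant.
\end{corollary}

\begin{remark}
The first assertion is known. Gieseker attributes it to Lazarsfeld, and Biswas and Dumitrescu \cite{BD} use it in their work on connections on the trivial bundle.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:spectral}]
Take $U=H^0(K)$ and let $\Gamma$ be the canonical curve. By the general position theorem \cite[Ch.~III, \S1]{ACGH}, $Z$ consists of $2g-2$ points, any $g-1$ of which impose independent conditions on $\bar U:=U/\CC\omega$. Let $Z',Z''\subset Z$ be disjoint subsets with $g-2$ points each, and let $\alpha,\beta\in\bar U$ vanish precisely on $Z'$ and $Z''$ respectively. Then $\alpha\bar U$ and $\beta\bar U$ have dimension $g-1$ in $\CC^Z$. If $\alpha u\in\beta\bar U$, then $u$ vanishes on $Z''$ and so is a multiple of $\beta$. Hence the sum has dimension $2g-3$, the largest value possible, and this remains so for general $\alpha,\beta$.

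Since $H^0(K^2)/\omega H^0(K)$ has dimension $2g-3$, this proves the first assertion. The second follows from Proposition \ref{prop:rank}, because the target of $\chi$ has dimension $(g-1)n^2+1$.
\end{proof}

\section{The image of the Wirtinger map}\label{sect:wirtinger}
We now combine the two preceding sections.

\begin{theorem}\label{thm:wirtinger}
The Wirtinger map $\Wi\colon M_n^\circ\to\Hcal_n$ is dominant, or equivalently generically finite, if and only if $C$ is nonhyperelliptic or $g=n=2$.
\end{theorem}

For $n\ge3$ we will factor a matrix of $1$-forms $\Psi\colon\Ocal^{\oplus n}\to K^{\oplus n}$ through a bundle $E$ by selecting half of the zeros of $\det\Psi$. The following lemma allows us to do this in such a way that $\det E=\kappa^n$.

\begin{lemma}\label{lemma:divisors}
Let $C$ be nonhyperelliptic and $n\ge3$. There exist a reduced divisor $D=D_1+\dots+D_n\in|\kappa^n|$, with each $D_i$ effective of degree $g-1$, and forms $\omega_i\in H^0(K(-D_i))$ such that
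\begin{enumerate}
\item[(i)] $h^0(D_i)=1$, and $\omega_i$ has simple zeros on $D_i$ and no zero on $D-D_i$;
\item[(ii)] the quadratic form $q(\eta):=\sum_i\sum_{p\in D_i}\Res_p(\eta^2/\omega_i)$ on $H^0(K)$ is nondegenerate.
\end{enumerate}
\end{lemma}

\begin{proof}
The system $|\kappa^n|$ is base point free of dimension $(n-1)(g-1)-1\ge2g-3$, and it maps $C$ birationally onto its image. Indeed, its degree exceeds $2g$ unless $g=n=3$, and in that case the alternative would be a double cover of a twisted cubic. So the monodromy group of a general member $D$ is the full symmetric group \cite[Ch.~III, \S1]{ACGH}. Consequently any $2g-3$ points of $D$ are general points of $C$. Since $g\le2g-3$, any $g$ points of $D$ impose independent conditions on $H^0(K)$, and any $g-1$ of them lie in a unique canonical divisor, which is reduced. So (i) holds for every partition of $D$ into sets of $g-1$ points.

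The summand $q_i$ of $q$ belonging to $D_i$ has rank $g-1$ and kernel $\CC\omega_i$. By rescaling the $\omega_i$ we can replace $q$ by $q_1+\eps q_2+\eps^2(q_3+\dots+q_n)$. This is nondegenerate for small $\eps\neq0$, provided that $q_2(\omega_1)\neq0$.

To arrange this, first select $D_2$ and a set $G$ of $g-2$ further points of $D$. These $2g-3$ points are general, so $q_2$ is not identically zero on the pencil $H^0(K(-G))$. At least $g\ge3$ points $p$ of $D$ remain, and the divisors $G+p$ determine distinct members of this pencil. At most two of these are isotropic for $q_2$, and we let $D_1=G+p$ correspond to another one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wirtinger}]
We distinguish three cases. In the first two we verify the hypothesis of Proposition \ref{prop:criterion}.

\smallskip
\emph{The curve is nonhyperelliptic and $n\ge3$.} Take $D$ and $\omega_i$ as in Lemma \ref{lemma:divisors}, and put $\Psi_0:=\diag(\omega_1,\dots,\omega_n)$ and $h_0:=\chi(\Psi_0)$. For $h\in H^0(K)\oplus B_n$, let $e_j(h)\in H^0(K^j)$ be the $j$th elementary symmetric function expressed in the power sums $h$, so that $e_n(\chi(\Psi))=\det\Psi$. The points of $D$ are simple zeros of $e_n(h_0)$. For $h$ near $h_0$, let $D(h)$ consist of the nearby zeros of $e_n(h)$ and let $\delta(h)\in\Pic(C)$ be its class. By Abel's theorem, a variation $\dot e_n$ changes $\delta$ at $h_0$ by the linear form
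\[
\textstyle \eta'\in H^0(K)\mapsto-\sum_{p\in D}\Res_p(\eta'\dot e_n/e_n).
\]

Consider two families through $h_0$, both parametrized by $\eta\in H^0(K)$. The first adds $\eta$ to the first component of $h_0$. The second is $\chi(\Psi_0+\eta\cdot1)$. For both we have $\dot e_n=\eta\,e_{n-1}$; for the first this follows from the identity $\sum_je_ju^j=\exp\sum_j(-1)^{j-1}p_ju^j/j$, where the $p_j$ are the power sums. So $\dot e_n/e_n=\eta\sum_i1/\omega_i$, and along either family the derivative of $\delta$ is the isomorphism $H^0(K)\to H^0(K)^*$ defined by $-q$.

It follows that $\Sigma:=\delta^{-1}(\kappa^n)$ is near $h_0$ a submanifold of codimension $g$. The first family shows that the projection $\Sigma\to B_n$ is a local isomorphism at $h_0$. The second shows, by the implicit function theorem, that every $\Psi$ near $\Psi_0$ has a small translate $\Psi+\eta\cdot1$ which $\chi$ maps to $\Sigma$. The set where $\chi$ is a submersion is dense by Corollary \ref{cor:spectral}. It is invariant under such translations, since these induce automorphisms of the target. So there are points arbitrarily close to $\Psi_0$ which map to $\Sigma$ and at which $\chi$ is a submersion. We conclude that the points
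\[
(\tr\Psi^2,\dots,\tr\Psi^n),\qquad\Psi\text{ near }\Psi_0,\quad\chi(\Psi)\in\Sigma,
\]
cover a nonempty open subset of $B_n$.

It remains to attach a transversal pair to such a $\Psi$. Let $E\subset K^{\oplus n}$ be the preimage of the part of the cokernel of $\Psi\colon\Ocal^{\oplus n}\to K^{\oplus n}$ that is supported on $D(\chi(\Psi))$. Then $\det E=\kappa^n$ and $\Psi$ factors as
\[
\Ocal^{\oplus n}\xrightarrow{a}E\xrightarrow{b}K^{\oplus n},
\]
with $a$ and $b$ generically bijective. The bundle $E$ depends holomorphically on $\Psi$ and equals $\bigoplus_i\Ocal(D_i)$ for $\Psi_0$. By semicontinuity $h^0(E)=h^0(E^\vee)=n$, and the components $a_i$ and $b_i$ are bases of these spaces. In these bases \eqref{eqn:petri} sends $P\in\Mat_n(\CC)$ to the class of $aPb$.

If $aPb=\eta\cdot1$, then $\Psi P=\eta\cdot1$. For $\eta\neq0$ this makes all entries of $\Psi$ proportional, which is not the case near $\Psi_0$. So $\eta=0$ and $P=0$. Thus \eqref{eqn:petri} is injective and $v\mapsto m_v$ is surjective. Choose $v$ with $m_v^{-1}=\sum_ia_i\otimes b_i$. Then $\varphi_{E,v}=ab$, and $\tr\varphi_{E,v}^j=\tr(ba)^j=\tr\Psi^j$.

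\smallskip
\emph{The curve is nonhyperelliptic and $n=2$.} Let $\alpha_1,\alpha_2,\alpha_3$ span a space $V$ as in Corollary \ref{cor:spectral}. They have no common zero and so define an exact sequence of bundles
\[
0\to K^{-1}\to\Ocal^{\oplus3}\to E\to0,\qquad\det E=K.
\]
The map $H^1(K^{-1})\to H^1(\Ocal)^{\oplus3}$ is the transpose of $V\otimes H^0(K)\to H^0(K^2)$ and hence injective. So the images $a_1,a_2,a_3$ of the standard sections are a basis of $H^0(E)$, and $a_i\wedge a_j=\pm\alpha_l$ for $\{i,j,l\}=\{1,2,3\}$.

If we identify $E^\vee$ with $E$, then \eqref{eqn:petri} becomes $H^0(E)^{\otimes2}\to H^0(\Sym^2E)$. This is injective on symmetric tensors, because a nonzero quadratic form on $H^0(E)^*$ cannot vanish on the infinitely many planes $E_x^*$. So every symmetric bilinear form on $H^0(E)$ occurs as some $m_v$. Choose $v$ with $m_v^{-1}=\sum_ia_i\otimes a_i$. Then
\[
\textstyle\tr\varphi_{E,v}^2=\sum_{i,j}(a_i\wedge a_j)(a_j\wedge a_i)=-2(\alpha_1^2+\alpha_2^2+\alpha_3^2).
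\]
The derivative of the right hand side with respect to the $\alpha_i$ has image $V\cdot H^0(K)$. So these values cover an open subset of $H^0(K^2)$.

\smallskip
\emph{The curve is hyperelliptic}, with involution $\iota$. The map $(x,y)\mapsto\Ocal(y-x)$ is invariant under $\tau(x,y):=(\iota y,\iota x)$. For $E,E'\in M_n^\circ$, the rational function $k_E/k_{E'}$ has a $\tau$-invariant divisor and equals $1$ on $\Delta$, so it is $\tau$-invariant. The same holds for $\int_y^x\alpha$ if $\alpha\in H^0(K)$. Hence the image of $\Wi$ lies in a translate of the fixed space of $\tau$ in $\Hcal_n$. On the graded piece $H^0(K^j)$, $\tau$ acts as $(-1)^j\iota^*$. This is not the identity if $j=2$ and $g\ge3$, or if $j=3$ and $g=2$. So $\Wi$ is not dominant, except perhaps for $g=n=2$.

In that case $\Theta_E$ determines the point $E$ of $M_2$ by Narasimhan and Ramanan \cite{NR}, and $D_E$ determines $\Theta_E$ because $C^2\to\Pic^0(C)$ is onto. By Remark \ref{rem:ranktwo}, $\Wi$ is then injective and hence dominant.
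\end{proof}

\section{The Klein map of an arbitrary curve}\label{sect:klein}
For a hyperelliptic curve the jets along the diagonal do not suffice. We use instead the behaviour of $D_E$ when $E$ is close to a multiple of a line bundle.

\begin{theorem}\label{thm:klein}
For every curve of genus $g\ge2$ and every $n\ge2$, the Klein map is generically finite onto its image.
\end{theorem}

For nonhyperelliptic curves this follows from Theorem \ref{thm:wirtinger}. For $g=2$ the divisor $D_E$ determines $\Theta_E$, and $E\mapsto\Theta_E$ is generically finite by \cite[Thm.~A]{Be}. So in the rest of this section $C$ is hyperelliptic of genus $g\ge3$, with double cover $\pi\colon C\to\PP^1$, involution $\iota$ and $H:=\pi^*\Ocal(1)$. We identify $|K|$ with the space of effective divisors of degree $g-1$ on $\PP^1$. Its space of linear forms is $U:=H^1(\Ocal)$.

Pareschi \cite{Pa} proved that a theta divisor of a principally polarized abelian variety of dimension $g$ contains at most $n^{2g}-(n^2-1)^g$ of the $n$-torsion points. So there are at least $(n^2-1)^g$ acyclic line bundles $L$ with $L^n=\kappa^n$. We fix one. If $n\ge3$, this number exceeds $2^{2g}$, and we may and do assume that $L^2\neq K$.

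Since $L$ is acyclic, $|L\otimes H|$ is a base point free pencil of degree $g+1$, no member of which contains a member of $|H|$. Let $\Gamma\subset|K|$ be the closure of the set of divisors $\pi(F-p-p')$, where $F$ is a reduced member of this pencil and $p,p'$ are distinct points of $F$. Distinct members are disjoint, and so $\Gamma$ is a curve.

\begin{lemma}\label{lemma:star}
The curve $\Gamma$ satisfies the hypotheses of Proposition \ref{prop:rank} with $r=g$.
\end{lemma}

\begin{proof}
Let $p\in C$ be general, put $z=\pi(p)$, and let $\Pi\subset|K|$ be the hyperplane of divisors containing $z$. It contains no component of $\Gamma$. So each point of $\Gamma\cap\Pi$ persists when $\Pi$ is perturbed. It therefore suffices to show that $\Gamma\cap\Pi$ lies on no quadric of $\Pi$ and has at least $2g-2$ points if $n\ge3$. The first property also implies that $\Gamma$ spans $|K|$.

Let $F$ be the member of the pencil through $p$. Then $\pi(F)=z+z_1+\dots+z_g$ is reduced, and $\Gamma\cap\Pi$ contains the $\binom g2$ points $\pi(F)-z_i-z_j$. If $\ell_i$ is the linear form which vanishes on the divisors containing $z_i$, then $\ell_i\ell_j$ vanishes at all these points except $\pi(F)-z_i-z_j$. So they impose independent conditions on quadrics. The quadratic forms on $\Pi$ make up a space of dimension $\binom g2$, and the first property follows.

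Let $n\ge3$ and let $F'$ be the member through $\iota p$. It is disjoint from $F$. So $\pi(F')=\pi(F)$ would imply $F'=\iota F$ and hence $L\cong\iota^*L\cong L^\vee$, which we excluded. Thus $F'$ contributes a further point, and $\binom g2+1\ge2g-2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:klein}]
The divisor $D_L$ has degree $g$ on the fibres $\{x\}\times C$, and it contains none of them, since it misses $\Delta$. For general $x$, let $F$ be the member of the pencil through $x$. Then $D_L$ contains the $g$ distinct points $(x,\iota p')$, $p'\in F-x$. So $D_L$ is reduced. At such a point $P=(x,y)$, the bundle $L(y-x)$ has up to a scalar only one section, with divisor $F-x-p'$. Its product with the section of the Serre dual bundle is a form $\omega_P\in H^0(K)$ which represents the point $\pi(F-x-p')$ of $\Gamma$.

Represent $U$ by antiholomorphic forms. For traceless $A\in\Mat_n(U)$, let $E_A$ be the bundle obtained from $L^{\oplus n}$ by adding $A$ to its $\bar\partial$-operator. It has determinant $\kappa^n$ and is acyclic for small $A$. Let $P$ be a smooth point of $D_L$ as above, and choose an arc through $P$ transversal to $D_L$, with parameter $u$. The cohomology of $E_A(y-x)$, for $(x,y)$ on this arc, is computed by an $n\times n$ matrix $m(A,u)$ of holomorphic functions which vanishes at the origin. Its determinant defines $D_{E_A}$ on the arc. Its linear part is given by cup product and is therefore $u\cdot1+A(\omega_P)$, if we scale $\omega_P$ suitably. Hence
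\[
\eps^{-n}\det m(\eps A,\eps\lambda)=\det(\lambda+A(\omega_P))+O(\eps).
\]
Let $f_P(\eps,A)$ be the monic polynomial in $\lambda$ whose roots are the values of $u/\eps$ at the $n$ points near $P$ where $D_{E_{\eps A}}$ meets the arc. By Weierstrass preparation, $f_P$ extends holomorphically to $\eps=0$, with value $\det(\lambda+A(\omega_P))$.

The rank of $d\chi_\Gamma$ does not change if we add a scalar matrix to its base point. So by Proposition \ref{prop:rank} and Lemma \ref{lemma:star}, the restriction of $\chi_\Gamma$ to the traceless matrices has somewhere rank at least
\[
(g-1)n^2+1-g=\dim M_n.
\]
The points $[\omega_P]$ are dense in $\Gamma$, so this rank is attained by $A\mapsto(f_P(0,A))_P$ for a finite set of points $P$. It is then also attained for a small $\eps\neq0$. But for $\eps\neq0$ this map factors through $A\mapsto\Kl(E_{\eps A})$. So the image of $\Kl$ has the dimension of $M_n$.
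\end{proof}

\section{Finiteness and its failure}\label{sect:finite}
In this section $C$ is again an arbitrary curve of genus $g\ge2$.

\subsection{A contracted curve}
\begin{theorem}\label{thm:contract}
For $n\ge6$ there is a nonconstant morphism $\CC^\times\to M_n^\circ$ along which $\Theta_E$ is constant. In particular, $\Kl$ and $\Wi$ have a fibre of positive dimension and are not finite.
\end{theorem}

\begin{remark}
The limit of this family is a semistable bundle without theta divisor. The first such bundles, with rank depending on the genus, are due to Raynaud \cite{Ra}. Ours is built from the skew-symmetric $3\times3$ matrices, the classical example of a space of singular matrices whose singularity is not caused by a block of zeros (see \cite{EH}).
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:contract}]
Let $A$ be a line bundle of degree $g$ with $h^0(A)=1$ and put $B:=A^\vee$. Let $J^\circ\subset\Pic^0(C)$ be the open set where $h^0(A\otimes\xi)=h^0(A\otimes\xi^{-1})=1$; it contains the origin. For $\xi\in J^\circ$, let $\sigma_\xi\in H^0(A^2)$ be the product of generators of these two spaces. The map $\xi\mapsto[\sigma_\xi]\in|A^2|\cong\PP^g$ has finite fibres and so is dominant.

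The space $\Ext^1(A,B)=H^0(A^2)^*$ has dimension $g+1\ge3$. Choose in it linearly independent $e_1,e_2,e_3$ with $e_3(\sigma_\Ocal)\neq0$, and define for $t\in\CC$ the extension
\[
0\to B^{\oplus3}\to E_t\to A^{\oplus3}\to0\qquad\text{with class}\qquad
\begin{pmatrix}0&e_3&-e_2\\-e_3&0&e_1\\e_2&-e_1&te_3\end{pmatrix}.
\]
Its determinant is $\kappa^6$. For $\xi\in J^\circ$, the space $H^0(E_t\otimes\xi)$ is the kernel of the connecting map. The matrix of that map is obtained by replacing $e_i$ by $\ell_i:=e_i(\sigma_\xi)$, and it has determinant $t\ell_3^3$. So for $t\neq0$ the bundle $E_t$ is acyclic, and $\Theta_{E_t}$ is supported in a proper closed subset that does not depend on $t$. A linear system has only finitely many members supported in such a set. Hence $\Theta_{E_t}$ is constant for $t\neq0$.

We claim that $E_0$ is semistable. Suppose that $F\subset E_0$ is a subbundle with $\chi(F)\ge1$. For general $\xi$ the connecting map has rank two. So $E_0\otimes\xi$ has up to a scalar only one section, and this must lie in $F\otimes\xi$. Its image in $(A\otimes\xi)^{\oplus3}$ is a section of $A\otimes\xi$ times the constant vector $(\ell_1,\ell_2,\ell_3)$. These vectors span $\CC^3$ as $\xi$ varies, and so $F\to A^{\oplus3}$ is generically onto.

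The bundle $E_0^\vee$ is an extension of the same kind, and its subbundle $(E_0/F)^\vee$ has Euler characteristic $\chi(F)$. So it also has rank at least three. It follows that $F$ has rank three and embeds in $A^{\oplus3}$ with colength $3-\chi(F)\le2$. Then the extension splits over $A(-G)^{\oplus3}$ for an effective divisor $G$ of degree at most two. This puts $e_1,e_2,e_3$ in the kernel of $\Ext^1(A,B)\to\Ext^1(A(-G),B)$. That kernel has dimension at most two, and the claim follows.

Now let $\zeta\in\Pic^0(C)$ be general. The semistable bundles
\[
(E_t\otimes\zeta^{n-6})\oplus(\kappa\otimes\zeta^{-6})^{\oplus(n-6)}
\]
define a morphism $\CC\to M_n$. For $t\neq0$ they are acyclic with constant theta divisor. For $t=0$ there is a nonzero section, so the morphism is not constant.
\end{proof}

\subsection{Rank two}
\begin{theorem}\label{thm:ranktwo}
Suppose that $C$ carries no line bundle $N$ with $h^0(N)\ge2$ and $H^0(K\otimes N^{-2})\neq0$. Then the Klein map on $M_2^\circ$ is finite.
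\end{theorem}

\begin{remark}
A general curve satisfies this hypothesis by the Gieseker--Petri theorem. Indeed, independent $u,u'\in H^0(N)$ and a nonzero $\rho\in H^0(K\otimes N^{-2})$ give a nonzero element $u\otimes\rho u'-u'\otimes\rho u$ of the kernel of the Petri map of $N$. The hypothesis also holds for all nonhyperelliptic curves of genus three. By Remark \ref{rem:ranktwo}, their rank two Wirtinger map is then finite and surjective.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:ranktwo}]
Since $M_2^\circ$ is affine, it suffices to prove properness. We use the valuative criterion, with elementary modifications in the manner of Langton \cite{La}. Consider a $\CC((t))$-point of $M_2^\circ$ whose image $k$ under $\Kl$ is regular at $t=0$. After a finite extension of the base it is represented by an acyclic bundle, with kernel $s$. This bundle extends to a vector bundle $\Ecal$ over $\CC[[t]]$. Every such extension has determinant $K$, because the closed fibre is an irreducible principal divisor. Choose $\Ecal$ so that the order $d\ge0$ of the pole of $s$ along $t=0$ is minimal, and let $E$ be its closed fibre. If $d=0$, then $E$ has a Szeg\H{o} kernel, so that it is acyclic and we are done.

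Suppose that $d\ge1$. The value $\Phi\neq0$ of $t^ds$ at $t=0$ is a section of $E\boxtimes E$. It is symmetric up to sign by Remark \ref{rem:ranktwo}, and $\det\Phi=0$ because $k$ is regular. So for general $y$ the map $\Phi(\cdot,y)\colon E_y^*\otimes\Ocal\to E$ has rank one and determines a line subbundle $N_y\subset E$.

We claim that this subbundle does not depend on $y$. If $E_y^*\to H^0(N_y)$ has a kernel for general $y$, then $\Phi(x,y)\in E_x\otimes l_y$ for a line $l_y\subset E_y$ that does not depend on $x$. By symmetry $\Phi(x,y)\in l_x\otimes E_y$, which is the claim. Otherwise $h^0(N_y)\ge2$. If the subbundle then varied, the wedge product $N_y\otimes N_{y'}\to K$ would be nonzero for general $y$ and $y'$. Letting $y'$ tend to $y$, we would get $H^0(K\otimes N_y^{-2})\neq0$ by semicontinuity, contrary to the hypothesis.

So $\Phi$ is a section of $N\boxtimes N$ for a line subbundle $N\subset E$. Choose a frame $f_1,f_2$ of $\Ecal$ at the generic point of the closed fibre, with $f_1$ spanning $N$ modulo $t$. Write $s(x,y)$ as the matrix $(s_{ij})$ of a map from the fibre at $y$ to the fibre at $x$. Since $\Phi$ kills $N$ and has image $N$, the entry $s_{12}$ has a pole of order exactly $d$ along $t=0$, and the other entries have poles of order at most $d-1$. As $s_{11}s_{22}-s_{12}s_{21}$ is regular, the pole order of $s_{21}$ is at most $d-2$.

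Replace $\Ecal$ by the kernel of $\Ecal\to E/N$, which has the frame $f_1,tf_2$. This replaces $s_{12}$ by $ts_{12}$ and $s_{21}$ by $t^{-1}s_{21}$, and it leaves the diagonal entries unchanged. The pole order is now at most $d-1$, which contradicts the choice of $\Ecal$.
\end{proof}

\begin{question}\label{quest}
Let $C$ be a general curve of genus $g\ge3$. Are $\Kl$ and $\Wi$ finite for $n=3,4,5$? Is $\Wi$ finite for $n=2$ when $g\ge4$? And what is the degree of $\Wi$ as a function of $g$ and $n$?
\end{question}

\end{document}
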